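\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Harmonic functions without quasi-compactness]{Harmonic functions for a matrix-valued transfer operator, without quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

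\begin{abstract}
We give an elementary proof of the theorem of Dutkay and R\o ysland that the continuous fixed points of a matrix-valued transfer operator are a $C^*$-algebra of finite dimension. It rests on two order inequalities, each involving one application of the operator. For low-pass weights, a periodization formula then shows that the correlations of the scaling functions give minimal projections.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{intro}
A transfer operator replaces the value of a function at a point by a weighted sum of its values at the preimages of that point. Its fixed points have a mean value property, and for this reason they are called harmonic. When the underlying map is expanding, the preimages of two nearby points are nearer still, so one expects a harmonic function to oscillate very little. In this paper we show that for matrix weights this observation can be used directly, if oscillation is measured in the order on self-adjoint matrices.

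Given a finite-to-one map $r$ of a compact space $X$ and a matrix function $m$ on $X$, the operator in question is
$$Ra(x)=\sum_{ry=x}m(y)^*a(y)m(y),\quad(x\in X).$$
The motivating case comes from multiwavelets. There $X$ is a torus, $r$ is induced by an expansive integer matrix, and $m$ is the filter in the scaling equation of some functions $\varphi_1,\dots,\varphi_d\in L^2(\br^n)$. The correlation matrix
$$\Big(\sum_{k\in\bz^n}\overline{\hat\varphi_i(x+k)}\,\hat\varphi_j(x+k)\Big)_{i,j=1}^d$$
is then harmonic, and it encodes the inner products between the integer translates of the $\varphi_i$.

For scalar weights, harmonic functions were investigated in \cite{Kea72,CR90,Rau92,BJ02,Dut04}. The matrix case, and more generally the case of vector bundles, is due to Dutkay and R\o ysland \cite{DR07}. They proved that if $m$ is Lipschitz and there is a positive invertible continuous harmonic function $h$, then the continuous harmonic functions form a finite dimensional $C^*$-algebra with product $T_1(ah^{-1}b)$, where $T_1$ is the limit of the Ces\`aro means of $R$.

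Their proof starts from a square-summed Lipschitz estimate for the products of $k$ weights along all inverse branches of $r^k$. With the theorems of Nussbaum \cite{Nus70} and Hennion \cite{Hen93}, this shows that $R$ is quasi-compact on a Banach algebra of Lipschitz bundle maps. A density argument leads back to continuous maps, and the product is supplied by the Choi--Effros theorem \cite{CE77}. In \cite{DR08} the same authors identify the bounded measurable harmonic functions with the commutant of a representation built on the solenoid of $r$. This second construction requires $m$ to be invertible almost everywhere, and does not by itself bound the dimension of the space of continuous harmonic functions.

The proof given here takes place entirely among continuous functions. It uses no estimate for products of weights and no information about the spectrum of $R$. The starting point is that, up to a small error, $R$ carries an upper bound for the differences $a(x)-a(y)$ to an upper bound for the differences $Ra(x)-Ra(y)$ at a larger scale. We let the bound be a matrix function, and postpone taking norms until the iteration is over. Apart from this we need only the Arzel\`a--Ascoli theorem and the Cauchy--Schwarz inequality.

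In Section \ref{tran} we recall the setting of \cite{DR07}. In Section \ref{osci} we prove the oscillation estimate, and deduce that a harmonic function is determined by its values on a finite set and that the Ces\`aro means converge. Section \ref{alge} contains the main result, Theorem \ref{main}, which is \cite[Theorem 4.2]{DR07}. Its proof is complete at that point.

The last two sections concern the minimal projections found in \cite[Theorem 6.5]{DR07}. In Section \ref{refi} we compute the action of $R$ on periodizations. In Section \ref{lowp} we use this to show that, for a low-pass filter, every correlation of scaling functions is the image under $T_1$ of a periodization. That one formula gives continuity, harmonicity and the multiplication rule together. We do not revisit the separate results of \cite{DR07} on the essential spectral radius and on norm convergence of the cascade algorithm.

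\section{Transfer operators}\label{tran}
We begin with the model case.

\begin{example}
Let $A$ be an $n\times n$ integer matrix whose eigenvalues lie outside the closed unit disc, and let $r$ be the map it induces on $X=\br^n/\bz^n$. In a suitable norm on $\br^n$ we have $\|A^{-1}\|<1$. The preimages of $z+\bz^n$ are the points $A^{-1}(z+g)+\bz^n$, with $g$ running through representatives of $\bz^n/A\bz^n$, and each depends contractively on $z$.
\end{example}

\subsection{The setting}
A discrete group $G$ acts isometrically and properly discontinuously on a locally compact metric space $(\tilde X,\rho)$, as the group of deck transformations of a covering $p:\tilde X\to X=\tilde X/G$. The space $X$ is compact and has the quotient metric, also written $\rho$. We are given a homeomorphism $\tilde r$ of $\tilde X$ with a fixed point $\tilde x_0$, a number $0<\theta<1$ and an endomorphism $A$ of $G$ such that
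$$\rho(\tilde r^{-1}z,\tilde r^{-1}w)\leq\theta\rho(z,w),\qquad \tilde rgz=(Ag)\tilde rz,\quad(z,w\in\tilde X,\ g\in G).$$
Define $r:X\to X$ by $rp=p\tilde r$, and put $x_0:=p\tilde x_0$.

If $g_1,\dots,g_q$ represent the right cosets of $AG$ in $G$, then the preimages of $pz$ under $r$ are the $q$ points $p\tilde r^{-1}g_iz$. Two points of $X$ at distance less than $t$ have lifts at distance less than $t$. So, whenever $\rho(x,y)<t$, we can list the preimages $x_1,\dots,x_q$ of $x$ and $y_1,\dots,y_q$ of $y$ in such a way that
\begin{equation}\label{pair}
\rho(x_i,y_i)<\theta t,\quad(1\leq i\leq q).
\end{equation}

Let $\xi$ be a complex vector bundle of rank $d$ over $X$, with a Hermitian metric which is linear in the second variable. We suppose that $\xi$ is Lipschitz: there is a finite open cover $\{U_j\}$ of $X$ with trivializations $\phi_j(x):\xi_x\to\bc^d$, $x\in U_j$, whose transition functions are Lipschitz. The continuous bundle maps of $\xi$ form a $C^*$-algebra $\End(\xi)$ under the pointwise operations and the supremum norm. Inequalities between self-adjoint maps always refer to the operator order.

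The {\it weight} is a bundle map $m:r^*\xi\to\xi$, that is, a continuous family of linear maps $m(y):\xi_{ry}\to\xi_y$.

\begin{definition}
The {\it transfer operator} of $m$ is given by
$$Ra(x):=\sum_{ry=x}m(y)^*a(y)m(y),\quad(a\in\End(\xi),\ x\in X).$$
The elements of $\fH:=\{a\in\End(\xi)\,|\,Ra=a\}$ are called {\it harmonic}.
\end{definition}

The operator $R$ preserves adjoints and order. As in \cite{DR07}, we make two standing assumptions:
\begin{enumerate}
\item $m$ is Lipschitz;
\item $K:=\sup_{k\geq0}\|R^k\|<\infty$.
\end{enumerate}
From (i) we use only that the matrices $\phi_i(y)m(y)\phi_j(ry)^{-1}$ are locally Lipschitz functions of the pair $(y,ry)$. Condition (ii) is automatic if $\fH$ contains a positive invertible element $h$, because $R$ preserves the inequalities $-h\leq a\leq h$.

The usual embedding of $\xi$ in a trivial bundle lets us do the analysis with ordinary matrices.

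\begin{lemma}\label{trivial}
There is a function $\hat m:X\to M_N(\bc)$, for some $N$, which satisfies
\begin{equation}\label{lip}
\|\hat m(x)-\hat m(y)\|\leq L\max\{\rho(x,y),\rho(rx,ry)\},\quad(x,y\in X),
\end{equation}
for some $L$, whose transfer operator $\hat R$ on $C(X,M_N(\bc))$ has uniformly bounded powers, and such that $R$ is similar to the restriction of $\hat R$ to a closed invariant subspace.
\end{lemma}
\begin{proof}
Take real Lipschitz functions $\chi_j$ with compact support in $U_j$ and $\sum_j\chi_j^2=1$. Define $J(x):\xi_x\to\bigoplus_j\bc^d=\bc^N$ and $J'(x):\bc^N\to\xi_x$ by
$$Jv=(\chi_j\phi_jv)_j,\qquad J'\big((v_j)_j\big)=\sum_j\chi_j\phi_j^{-1}v_j,$$
so that $J'J=1$. Put $\hat m(y):=J(y)m(y)J'(ry)$. Its blocks are locally Lipschitz on the compact graph of $r$, which gives \eqref{lip}. The bounded map $\iota(a):=J'^*aJ'$ has the bounded left inverse $\kappa(b):=J^*bJ$, and $\hat R=\iota R\kappa$. Hence $\iota$ has closed range, $\hat R\iota=\iota R$, and $\hat R^k=\iota R^k\kappa$ for $k\geq1$.
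\end{proof}

\section{The oscillation of the iterates}\label{osci}
In the next two lemmas the bundle is $X\times\bc^N$ with the standard inner product, and $m$ is a matrix function satisfying \eqref{lip}. For a continuous matrix function $a$ and $t>0$, let
$$\omega_a(t):=\sup\{\|a(x)-a(y)\|\,|\,\rho(x,y)<t\}.$$

\begin{definition}
Let $a,b\in C(X,M_N(\bc))$ be self-adjoint. We call $b$ a {\it $t$-majorant} of $a$ if
$$a(x)-a(y)\leq b(x)\quad\text{whenever }\rho(x,y)<t.$$
\end{definition}
The constant $\omega_a(t)1$ is a $t$-majorant of $a$. Conversely, any $t$-majorant $b$ satisfies $\omega_a(t)\leq\|b\|$, since $x$ and $y$ can be interchanged.

\begin{lemma}\label{step}
Let $C:=2qL\|m\|$. If $b$ is a $\theta t$-majorant of $a$, then $Rb+Ct\|a\|1$ is a $t$-majorant of $Ra$.
\end{lemma}
\begin{proof}
Let $\rho(x,y)<t$ and list the preimages as in \eqref{pair}. Then
\begin{align*}
Ra(x)-Ra(y)={}&\sum_i m(x_i)^*\big(a(x_i)-a(y_i)\big)m(x_i)\\
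&+\sum_i\big(m(x_i)^*a(y_i)m(x_i)-m(y_i)^*a(y_i)m(y_i)\big).
\end{align*}
The first sum is at most $\sum_im(x_i)^*b(x_i)m(x_i)=Rb(x)$. The second is self-adjoint, and its norm is at most $Ct\|a\|$ because $\|m(x_i)-m(y_i)\|\leq Lt$.
\end{proof}

\begin{lemma}\label{iterate}
Let $D:=CK^2/(1-\theta)$. For every continuous self-adjoint $a$,
\begin{equation}\label{osc}
\omega_{R^ka}(t)\leq K\omega_a(\theta^kt)+Dt\|a\|,\quad(k\geq0,\ t>0).
\end{equation}
\end{lemma}
\begin{proof}
Start from the $\theta^kt$-majorant $\omega_a(\theta^kt)1$ of $a$ and apply Lemma \ref{step} $k$ times. This shows that
$$\omega_a(\theta^kt)\,R^k1+Ct\sum_{j=0}^{k-1}\theta^j\|R^{k-1-j}a\|\,R^j1$$
is a $t$-majorant of $R^ka$. Its norm is at most the right side of \eqref{osc}.
\end{proof}

We now return to an arbitrary bundle $\xi$.

\begin{theorem}\label{cesaro}
The space $\fH$ is finite dimensional. For every $a\in\End(\xi)$ the means $\sigma_na:=\frac1n\sum_{k=1}^nR^ka$ converge uniformly to an element $T_1a$ of $\fH$.
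\end{theorem}
\begin{proof}
Both assertions pass to closed invariant subspaces and are unaffected by similarity. By Lemma \ref{trivial} we may therefore assume that Lemma \ref{iterate} applies. Taking real and imaginary parts, we need only consider self-adjoint $a$.

If $a$ is harmonic, let $k\to\infty$ in \eqref{osc}. Since $a$ is uniformly continuous, we get
$$\omega_a(t)\leq Dt\|a\|,\quad(t>0).$$
Fix $t$ with $Dt<1$, and a finite set $Y\subset X$ such that the open balls of radius $t$ about its points cover $X$. If $a$ vanishes on $Y$, then $\|a\|\leq\omega_a(t)\leq Dt\|a\|$, so $a=0$. Thus restriction to $Y$ is injective on $\fH$, and $\dim\fH<\infty$.

Now let $a$ be any self-adjoint element. The sequence $\sigma_na$ is bounded, and it is equicontinuous by \eqref{osc}. By the Arzel\`a--Ascoli theorem it has a uniform cluster point $b$. Since $\|(1-R)\sigma_n\|\leq2K/n$, we have $Rb=b$. The same bound gives $\sigma_n(a-\sigma_ja)\to0$ for each fixed $j$, because $a-\sigma_ja$ lies in the range of $1-R$. From
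$$\sigma_na-b=\sigma_n(a-\sigma_ja)+\sigma_n(\sigma_ja-b)$$
we obtain $\limsup_n\|\sigma_na-b\|\leq K\inf_j\|\sigma_ja-b\|=0$.
\end{proof}

It is clear from its definition that $T_1$ is a bounded linear projection onto $\fH$ which preserves adjoints and order, and that $T_1R=T_1$.

Inequalities of the type \eqref{osc} go back to Doeblin and Fortet \cite{DF37}. For normalized scalar weights, working with equicontinuity of the iterates is the method of \cite{Kea72}; see also \cite{CR90}. The majorants adapt that method to matrix weights, with no normalization. The last paragraph of the proof is the classical argument for the mean ergodic theorem \cite[VIII.5]{DS58}.

\section{The $C^*$-algebra of harmonic maps}\label{alge}
The product also comes from an inequality for a single application of $R$. No regularity of the weight is needed for it.

\begin{lemma}\label{module}
Let $R$ be the transfer operator of a continuous weight. Suppose that $R1=1$ and that the uniform limit $T_1a=\lim_n\sigma_na$ exists for every $a\in\End(\xi)$. Then $\|T_1\|\leq1$, and for $a\in\fH$, $b\in\End(\xi)$,
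\begin{gather}
a^*a\leq T_1(a^*a),\label{lower}\\
T_1(a\,T_1b)=T_1(ab),\qquad T_1((T_1b)\,a)=T_1(ba).\label{absorb}
\end{gather}
\end{lemma}
\begin{proof}
For $b\in\End(\xi)$ put $e(y):=b(y)m(y)-m(y)(Rb)(ry)$. Expanding and using $R1=1$, we find
\begin{equation}\label{schwarz}
\big(R(b^*b)-(Rb)^*(Rb)\big)(x)=\sum_{ry=x}e(y)^*e(y)\geq0.
\end{equation}
In particular $(Rb)^*(Rb)\leq\|b\|^21$, so $R$ and $T_1$ are contractions. For $a\in\fH$ we get $a^*a\leq R(a^*a)\leq R^2(a^*a)\leq\cdots$, and \eqref{lower} follows.

Fix $x\in X$ and $v\in\xi_x$, and consider the sesquilinear form
$$\beta(c,b):=\ip{v}{T_1\big(c^*b-(Rc)^*(Rb)\big)(x)v},\quad(b,c\in\End(\xi)).$$
It is positive semidefinite, by \eqref{schwarz} and $T_1R=T_1$. If $a\in\fH$, then $\beta(a^*,a^*)=0$, so the Cauchy--Schwarz inequality gives $\beta(a^*,b)=0$ for all $b$. As $x$ and $v$ are arbitrary, this says that $T_1(ab)=T_1(a\,Rb)$. Iterating and averaging, we get $T_1(ab)=T_1(a\,\sigma_nb)$, and the first identity in \eqref{absorb} follows in the limit. The second follows by taking adjoints.
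\end{proof}

\begin{theorem}[Dutkay--R\o ysland]\label{main}
Suppose that $h\in\fH$ is positive and invertible. Give $\fH$ the linear operations and the adjoint of $\End(\xi)$, together with
$$a*b:=T_1(ah^{-1}b),\qquad\|a\|_h:=\|h^{-1/2}ah^{-1/2}\|.$$
Then $\fH$ is a finite dimensional $C^*$-algebra with unit $h$.
\end{theorem}
\begin{proof}
By Theorem \ref{cesaro}, the product is a well defined bilinear operation on $\fH$, and $\fH$ is finite dimensional, hence complete.

Assume first that $h=1$, and let $a,b,c\in\fH$. By \eqref{absorb},
$$(a*b)*c=T_1(abc)=a*(b*c).$$
Clearly $1$ is a unit and $(a*b)^*=b^**a^*$. Since $T_1$ is a contraction, $\|a*b\|\leq\|a\|\|b\|$. Combined with \eqref{lower}, this gives $\|a^**a\|=\|a\|^2$.

In general, put $\Lambda a:=h^{-1/2}ah^{-1/2}$. Then $\Lambda R\Lambda^{-1}$ is the transfer operator of the continuous weight $h(y)^{1/2}m(y)h(ry)^{-1/2}$. It fixes $1$, its space of fixed points is $\Lambda\fH$, and its Ces\`aro limit is $\Lambda T_1\Lambda^{-1}$. So Lemma \ref{module} and the previous paragraph apply to it. Since $\Lambda(ah^{-1}b)=(\Lambda a)(\Lambda b)$, the $C^*$-algebra structure on $\Lambda\fH$ pulls back under $\Lambda$ to the stated one.
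\end{proof}

\begin{remark}
The identities \eqref{absorb} are those of Choi and Effros \cite{CE77}. Their derivation from a Schwarz inequality and a positive form is a standard device; compare \cite{Ham79}, and see \cite{Pru13,Luc15} for other short proofs of the general theorem. Here we apply the device to $R$ itself, for which the Schwarz inequality is the explicit sum of squares \eqref{schwarz}.
\end{remark}

\section{Refinement and periodization}\label{refi}
From now on we follow \cite{DR07} in assuming that $p^*\xi$ has been identified with $\tilde X\times\bc^d$ by an isometric, locally Lipschitz trivialization. Thus each $z\in\tilde X$ identifies $\xi_{pz}$ with $\bc^d$. In a sum over the points $z$ with $pz=x$, each term is read as an operator on $\xi_x$ by means of its own $z$. Outside such sums, $\xi_{x_0}$ is identified with $\bc^d$ by means of $\tilde x_0$.

Write $m(z)$ for the matrix of $m(pz):\xi_{p\tilde rz}\to\xi_{pz}$. It is a locally Lipschitz function of $(z,\tilde rz)$. Put
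$$\cP_k(z):=m(\tilde r^{-k}z)\cdots m(\tilde r^{-2}z)\,m(\tilde r^{-1}z):\xi_{pz}\to\bc^d.$$
The {\it refinement operator} $M$ of \cite{DR07} acts on maps $W$ from continuous sections of $\xi$ to functions on $\tilde X$, by $(MW)s=\big(W(m\cdot(s\circ r))\big)\circ\tilde r^{-1}$. If $s_0$ is a continuous section, $f\in C(\tilde X)$ and $Ws(z)=\ip{s_0(pz)}{s(pz)}f(z)$, then by induction
\begin{equation}\label{cascade}
M^kWs(z)=\ip{s_0(p\tilde r^{-k}z)}{\cP_k(z)s(pz)}f(\tilde r^{-k}z).
\end{equation}

\begin{definition}
The {\it periodization} of $F\in C_c(\tilde X,M_d(\bc))$ is
$$\Per F(x):=\sum_{pz=x}F(z),\quad(x\in X).$$
\end{definition}
The sum is locally finite, so $\Per F\in\End(\xi)$. The next lemma is the familiar intertwining of refinement and transfer, in the case of compact support; compare \cite[Section 5]{DR07}.

\begin{lemma}\label{unfold}
For $F\in C_c(\tilde X,M_d(\bc))$ and $k\geq1$,
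\begin{equation}\label{per}
R^k(\Per F)(x)=\sum_{pz=x}\cP_k(z)^*F(\tilde r^{-k}z)\cP_k(z),\quad(x\in X).
\end{equation}
\end{lemma}
\begin{proof}
By definition, $R(\Per F)(x)$ is the sum of $m(w)^*F(w)m(w)$ over all $w\in\tilde X$ with $rpw=x$. Substituting $z=\tilde rw$ gives $R(\Per F)=\Per\big((m^*Fm)\circ\tilde r^{-1}\big)$. The new function again has compact support, so we can iterate.
\end{proof}

\section{An application: low-pass filters}\label{lowp}
In this section we assume that $R1=1$, and we take $h=1$ in Theorem \ref{main}. Then $\|m\|\leq1$. We assume also that $m(x_0)$ satisfies the {\it $E(l)$ condition}: it has norm $1$, its only eigenvalue of modulus one is $1$, and this eigenvalue has algebraic and geometric multiplicity $l$.

Let $E_1$ be the corresponding eigenspace. The Jordan form shows that $m(x_0)^n$ converges to an idempotent $Q$ with range $E_1$. As $\|Q\|\leq1$, it is the orthogonal projection onto $E_1$.

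\begin{lemma}\label{product}
The products $\cP_k$ converge, uniformly on compact sets, to a continuous function $\cP$, and
$$\cP(\tilde x_0)=Q,\qquad Q\cP(z)=\cP(z),\qquad\cP(\tilde r^{-k}z)\cP_k(z)=\cP(z).$$
\end{lemma}
\begin{proof}
All the factors are contractions. Replacing the $n$ leftmost ones by $m(x_0)$, one at a time, gives
$$\|\cP_{k+n}(z)-m(x_0)^n\cP_k(z)\|\leq\sum_{j>k}\|m(\tilde r^{-j}z)-m(\tilde x_0)\|=O(\theta^k),$$
uniformly in $n$ and for $z$ in a compact set $Z$. So $\limsup_n\sup_Z\|\cP_n-Q\cP_k\|=O(\theta^k)$. Hence $\cP_n$ is uniformly Cauchy on $Z$, and its limit satisfies $\cP=Q\cP$. The other two identities are the limits of $\cP_n(\tilde x_0)=m(x_0)^n$ and $\cP_n(\tilde r^{-k}z)\cP_k(z)=\cP_{n+k}(z)$.
\end{proof}

Consequently, if $s_0(x_0)=v$ and $f(\tilde x_0)=1$, the cascade \eqref{cascade} converges uniformly on compact sets to the {\it scaling function}
$$\cW_vs(z):=\ip{v}{\cP(z)s(pz)}.$$
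The {\it correlations} $h_{v_1,v_2}=\cW_{v_2}^*\cW_{v_1}$ are defined by requiring, for all sections $s,s'$, that
$$\ip{s(x)}{h_{v_1,v_2}(x)s'(x)}=\sum_{pz=x}\overline{\cW_{v_2}s(z)}\,\cW_{v_1}s'(z).$$
In other words $h_{v_1,v_2}=\Phi(v_2v_1^*)$, where
$$\Phi(b)(x):=\sum_{pz=x}\cP(z)^*\,b\,\cP(z),\quad(b\in M_d(\bc),\ x\in X).$$
We write $h_v:=h_{v,v}$. Convergence of these sums is part of the next result.

\begin{proposition}\label{key}
The series $\Phi(b)(x)$ converges absolutely, and
\begin{align}
\Phi(c(x_0))&\leq c,&&(c\in\fH,\ c\geq0),\label{fatou}\\
\Phi(F(\tilde x_0))&=T_1\Per(F\cP),&&(F\in C_c(\tilde X,M_d(\bc))).\label{formula}
\end{align}
Moreover, for every $b\in M_d(\bc)$ the function $\Phi(b)$ is continuous and harmonic, and
\begin{equation}\label{rule}
c*\Phi(b)=\Phi(c(x_0)b),\quad(c\in\fH).
\end{equation}
\end{proposition}
\begin{proof}
Choose $\chi\in C_c(\tilde X)$ such that $0\leq\chi\leq1$, $\chi(\tilde x_0)=1$, and $p$ is injective on the support of $\chi$. If $c\geq0$ is harmonic and $F=\chi\cdot(c\circ p)$, then $\Per F\leq c$, so $R^k\Per F\leq c$. The terms in \eqref{per} are positive and tend to $\cP(z)^*c(x_0)\cP(z)$. Passing to the limit in finite partial sums gives \eqref{fatou}. Taking $c=1$ and traces, we get $\sum_{pz=x}\|\cP(z)\|^2\leq d$, which proves absolute convergence.

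Now let $F$ be arbitrary, and fix $x\in X$ and $v\in\xi_x$. By Lemmas \ref{unfold} and \ref{product},
\begin{equation}\label{pairing}
\ip{v}{R^k\Per(F\cP)(x)v}=\sum_{pz=x}\ip{u_k(z)}{\cP(z)v},
\end{equation}
where $u_k(z):=F(\tilde r^{-k}z)^*\cP_k(z)v$. The vectors $u_k$ are bounded in $\ell^2(p^{-1}(x),\bc^d)$, since \eqref{per} also gives
$$\sum_{pz=x}\|u_k(z)\|^2=\ip{v}{R^k\Per(FF^*)(x)v}\leq\|\Per(FF^*)\|\,\|v\|^2.$$
They converge coordinatewise, hence weakly, to $z\mapsto F(\tilde x_0)^*\cP(z)v$. As $z\mapsto\cP(z)v$ is square summable, \eqref{pairing} tends to $\ip{v}{\Phi(F(\tilde x_0))(x)v}$. Its Ces\`aro means have the same limit, and this is \eqref{formula}.

Finally take $F=\chi b$. Then \eqref{formula} shows that $\Phi(b)\in\fH$. By \eqref{absorb} and a second use of \eqref{formula},
\[c*\Phi(b)=T_1\big(c\Per(F\cP)\big)=T_1\Per\big((c\circ p)F\cP\big)=\Phi(c(x_0)b).\qedhere\]
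\end{proof}

The description of the minimal projections can be read off from \eqref{rule}. Let $B:=QM_d(\bc)Q\simeq M_l(\bc)$, and define $\Psi(a):=Qa(x_0)Q\in B$ for $a\in\End(\xi)$.

\begin{theorem}[Dutkay--R\o ysland]\label{minimal}
Under the assumptions of this section the following hold.
\begin{enumerate}
\item The maps $\Phi:B\to\fH$ and $\Psi:\fH\to B$ are $*$-homomorphisms, $\Psi\Phi$ is the identity of $B$, and $\fH=\Phi(B)\oplus\ker\Psi$ is a direct sum of ideals.
\item For each unit vector $v\in E_1$, the correlation $h_v$ is a minimal projection in $\fH$. If $v_1,v_2\in E_1$ are orthogonal, then $h_{v_1}*h_{v_2}=0$.
\item If $v\in E_1$ is a unit vector and $c\in\fH$ satisfies $c\geq0$ and $c(x_0)v=v$, then $h_v\leq c$.
\item We have $\Psi(Ra)=\Psi(a)$ for all $a\in\End(\xi)$, and $c(x_0)$ commutes with $Q$ for all $c\in\fH$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{fatou}, $\sum_{pz=x_0}\cP(z)^*\cP(z)\leq1$. The term with $z=\tilde x_0$ is $Q$, so all the other maps $\cP(z):\xi_{x_0}\to\bc^d$ in this sum vanish on $E_1$. Hence $\Psi\Phi(b)=b$ for $b\in B$, and $\Phi$ is injective on $B$.

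Since $Q\cP=\cP$, we have $\Phi(b)=\Phi(QbQ)$ for every matrix $b$. So \eqref{rule} gives
\begin{equation}\label{rule2}
c*\Phi(b)=\Phi(\Psi(c)b),\quad(c\in\fH,\ b\in B).
\end{equation}
Taking $c\in\Phi(B)$ shows that $\Phi$ is multiplicative on $B$. Both $\Phi$ and $\Psi$ preserve adjoints. Thus $\Phi(B)$ is a self-adjoint left ideal, and so an ideal. For $c,c'\in\fH$,
$$\Phi(\Psi(c*c'))=c*c'*\Phi(Q)=c*\Phi(\Psi(c'))=\Phi(\Psi(c)\Psi(c')),$$
so $\Psi$ is multiplicative and its kernel is an ideal. The direct sum decomposition follows from $\Psi\Phi=\mathrm{id}_B$.

(ii) By (i), $h_v=\Phi(vv^*)$ is a nonzero projection, and orthogonal vectors give orthogonal correlations. By \eqref{rule2},
$$h_v*c*h_v=\Phi(vv^*\Psi(c)vv^*)=\ip{v}{c(x_0)v}h_v,\quad(c\in\fH),$$
so $h_v$ is minimal.

(iii) The positive matrix $c(x_0)$ fixes $v$, so $vv^*\leq c(x_0)$. Apply $\Phi$ and use \eqref{fatou}.

(iv) For $v\in E_1$ we have $\sum_{ry=x_0}\|m(y)v\|^2=\|v\|^2=\|m(x_0)v\|^2$. So $m(y)Q=0$ for the preimages $y\neq x_0$ of $x_0$, and
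$$(Ra)(x_0)Q=m(x_0)^*a(x_0)Q,\quad(a\in\End(\xi)).$$
Multiplying on the left by $Q$ gives $\Psi(Ra)=\Psi(a)$, because $Qm(x_0)^*=Q$. For $c\in\fH$ the same identity gives $c(x_0)Q=(m(x_0)^*)^nc(x_0)Q$ for all $n$, and in the limit $c(x_0)Q=Qc(x_0)Q$. Applying this to $c^*$ and taking adjoints, we get $Qc(x_0)=Qc(x_0)Q$ as well.
\end{proof}

\end{document}
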